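# The L2-1σ method is stable and second-order accurate on every time mesh

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing theory of Alikhanov's L2-1σ method for subdiffusion on nonuniform meshes assumes a lower bound on the ratios of consecutive time steps. We show that no such condition is needed. On every mesh, the method is contractive for self-adjoint problems and is globally $H^1$-stable in time. On every mesh, it satisfies a second-order error bound that allows for the initial singularity. The error bound holds in Banach spaces, including the maximum norm, and extends to semilinear equations. The two properties on which earlier proofs rest are false on general meshes. We replace them by a total-variation inequality and a maximum principle for the quadratic reconstruction.

## 1. Introduction and results

Let $0<\alpha<1$ and let $\partial_t^\alpha$ be the Caputo derivative. In a complex Banach space $X$, consider
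$$\partial_t^\alpha u+Au=f(t)+g(u),\qquad u(0)=u^0 .$$
Let $0=t_0<t_1<\dots<t_N=T$ be **any** mesh. Put
$$\tau_n=t_n-t_{n-1},\quad \rho_n=\tau_n/\tau_{n-1},\quad I_n=[t_{n-1},t_n],\quad \sigma=1-\alpha/2,\quad t_n^*=t_{n-1}+\sigma\tau_n .$$

Given $u^0,\dots,u^n$, interpolate quadratically on each $I_j$ with $j<n$, using the nodes $t_{j-1},t_j,t_{j+1}$, and linearly on $I_n$. Let $D_nu$ be the Caputo derivative of this interpolant at $t_n^*$. The L2-1σ method [1] is
$$D_nu+AJ_nu=f^n+g(J_nu),\qquad J_nu=\sigma u^n+(1-\sigma)u^{n-1},\quad f^n=f(t_n^*). \tag{1.1}$$

### Previous results

Alikhanov [1] treated uniform meshes. Chen and Stynes [2] and Kopteva and Meng [3] proved sharp error bounds on meshes of graded type. With adaptive time stepping in mind, Liao, McLean and Zhang [4, §1.2] asked what restriction on the step ratios ensures stability and convergence. The known answers are as follows.

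* In [4], $L^2$-stability and sharp convergence are proved for $\rho_n\ge4/7$.
* Quan and Wu [5] proved sharp convergence for $\rho_n\ge0.475329$. They proved global-in-time $H^1$-stability under a slightly weaker condition, which still requires $\rho_n>0.356341$.
* Liao, Zhu and Sun [6] proved a discrete energy law under a lower bound on $\rho_n$ of about $0.4$.

The condition $\rho_n\ge4/7$ is still imposed in recent work [7, 8]. I know of no earlier stability or convergence theorem for (1.1) on unrestricted meshes.

### New results

The answer to the question in [4] is that no restriction is needed.

**Theorem 1 (stability).** Let $X$ be a Hilbert space, $A$ self-adjoint and positive definite, and $g=0$. Write $\|v\|_s=\|A^{s/2}v\|$. For every mesh, every $n\ge1$ and every $s\in\mathbb R$,
$$\|u^n\|_s\le\|u^0\|_s+\|f^1\|_{s-2}+\|f^n\|_{s-2}+\sum_{j=2}^n\|f^j-f^{j-1}\|_{s-2}.$$

In particular, $\|u^n\|_s\le\|u^0\|_s$ when $f=0$. The case $A=-\Delta$, $s=1$ gives the global $H^1$-stability theorem of [5] without its mesh hypothesis.

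For convergence we make two assumptions.

**(A)** $A$ is closed and densely defined. For each $\varphi\in(0,\pi/2)$, its resolvent exists on $\{0\}\cup\{|\arg z|\ge\varphi\}$ and satisfies $\|(z-A)^{-1}\|\le C_\varphi/(1+|z|)$ there.

This holds for positive definite self-adjoint operators, and hence for the Dirichlet Laplacian of a bounded Lipschitz domain in $L^2$ and $H_0^1$. It also holds for this Laplacian in $L^p$, $1\le p<\infty$, and in $C_0(\Omega)$, where the heat semigroup is holomorphic of angle $\pi/2$ [9]. We use (A) for only one angle, which depends on $\alpha$.

**(R)** For some $\nu\in(0,2]$ and $\varepsilon\in(0,1)$, the function $w=A^\varepsilon u$ belongs to $C([0,T];X)\cap C^3((0,T];X)$, and
$$\|w^{(i)}(t)\|\le C_u\,t^{\nu-i},\qquad i=1,2,3 .$$

The typical value is $\nu=\alpha$. The truncation errors vanish on linear functions, so it suffices that (R) hold after subtracting a linear function from $w$. Thus the customary bounds $C(1+t^{\nu-i})$ are covered on finite intervals.

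Define
$$E=\max_{1\le n\le N}t_n^{\nu-2}\tau_n^2 .$$

**Theorem 2 (convergence).** Assume (A), (R) and $g=0$. On every mesh,
$$\max_{n\le N}\|u(t_n)-u^n\|\le C\,C_u\,E .$$
The constant $C$ depends only on $\alpha,\nu,\varepsilon$ and the constants in (A). It is independent of $T$ and of the mesh.

**Theorem 3 (semilinear problems).** Assume (A) and (R). Let $g:X\to X$ be real Fréchet differentiable with a bounded, Lipschitz derivative. There are mesh-independent constants $E_0,C>0$ such that, on every mesh of $[0,T]$ with $E\le E_0$, the scheme (1.1) has a unique solution and
$$\max_{n\le N}\|u(t_n)-u^n\|\le CE .$$

To interpret $E$, note that
$$\tfrac\nu2\,t_n^{\nu/2-1}(t_n-t_m)\le t_n^{\nu/2}-t_m^{\nu/2}\le t_n^{\nu/2-1}(t_n-t_m)\qquad(m<n). \tag{1.2}$$
So $E$ is comparable to $\max_n(t_n^{\nu/2}-t_{n-1}^{\nu/2})^2$. On the graded mesh $t_n=T(n/N)^r$, we recover the sharp rate $N^{-\min(r\nu,2)}$ of [2, 4]. The same bound now holds after inserting arbitrarily many nodes in arbitrary positions.

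Theorem 3 with $X=C_0(\Omega)$ gives maximum-norm convergence for solutions of the time-fractional Allen–Cahn equation satisfying (R). One truncates the nonlinearity outside a neighbourhood of the range of $u$. The error bound shows that the truncation is inactive for small $E$.

### Method and conventions

Write $D_nu=\sum_jM_{nj}(u^j-u^{j-1})$. Earlier proofs use monotonicity of the rows of $M$, or positive semidefiniteness of $M$. Both fail on general meshes (Remark 2.2). The columns of $M$, however, are always monotone, and this gives Theorem 1. To obtain second order, we localize the resulting variation estimate in time (§4) and combine it with a maximum principle (§5).

Multiplying the equations by $\Gamma(1-\alpha)$, we may take the Caputo kernel to be $K(t)=t^{-\alpha}$. This leaves the inequality in Theorem 1 unchanged. We continue the mesh beyond $T$ by unit steps, only to define coefficients with $n>N$. We write
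$$\delta_j=u^j-u^{j-1},\qquad d_j=\|\delta_j\|,\qquad V_m^n(v)=\sum_{m<j\le n}\|v^j-v^{j-1}\| .$$
In §§2–5, constants implicit in $\lesssim$ depend only on $\alpha$.

## 2. Structure of the formula

Let $U$ be the piecewise quadratic reconstruction on $[0,t_{N-1}]$:
$$U(t_{j-1}+x\tau_j)=u^{j-1}+x\delta_j-x(1-x)\beta_j\qquad(0\le x\le1), \tag{2.1}$$
where
$$\beta_j=\theta_j\Big(\frac{\delta_{j+1}}{\rho_{j+1}}-\delta_j\Big),\qquad\theta_j=\frac1{1+\rho_{j+1}} .$$
Define the history term
$$H_n(t)=\int_0^{t_{n-1}}K(t-s)U'(s)\,ds\qquad(t>t_{n-1}).$$

We have
$$\int_0^y(y-x)^{-\alpha}(2x-1)\,dx=\frac{y^{1-\alpha}(y-\sigma)}{\sigma(1-\alpha)} .$$
This vanishes at $y=\sigma$, which is Alikhanov's reason for choosing $\sigma$. Hence, in $D_{n+1}u$, the linear piece on $I_{n+1}$ can be replaced by the continuation of the quadratic on $I_n$. With $c=1+\sigma\rho_{n+1}$, we obtain
$$D_nu=H_n(t_n^*)+\frac{\sigma^{1-\alpha}}{(1-\alpha)\tau_n^\alpha}\,\delta_n, \tag{2.2}$$
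$$D_{n+1}u=H_n(t_{n+1}^*)+\frac{c^{1-\alpha}}{(1-\alpha)\tau_n^\alpha}\Big(\delta_n+\frac{c-\sigma}\sigma\beta_n\Big). \tag{2.3}$$
Thus each quadratic piece is determined by two collocation conditions.

For $t\ge t_j$, put
$$b_j(t)=\int_0^1K(t-t_{j-1}-x\tau_j)(2x-1)\,dx .$$
Pairing $x$ with $1-x$ and using the complete monotonicity of $K$ shows that $b_j$ is positive, decreasing and convex. Direct integration gives
$$\int_{t_j}^\infty(t-t_j)|b_j'(t)|\,dt=\int_{t_j}^\infty b_j(t)\,dt=\frac{\tau_j^{1-\alpha}}{(2-\alpha)(3-\alpha)} . \tag{2.4}$$

Also put
$$a_{jj}=\frac{\sigma^{1-\alpha}}{(1-\alpha)\tau_j^\alpha},\qquad a_{nj}=\int_0^1K(t_n^*-t_{j-1}-x\tau_j)\big(1-\theta_j(2x-1)\big)\,dx\quad(n>j).$$
Then $D_nu=\sum_{j\le n}M_{nj}\delta_j$, where
$$M_{nj}=a_{nj}+\frac{\theta_{j-1}}{\rho_j}\,b_{j-1}(t_n^*)$$
and the last term is absent for $j=1$. More generally, for $n\ge m\ge1$,
$$G_n^m:=\sum_{j\le m}M_{nj}\delta_j=H_m(t_n^*)+a_{nm}\delta_m . \tag{2.5}$$

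**Lemma 2.1.** On every mesh, $(a_{nj})_{n\ge j}$ and $(M_{nj})_{n\ge j}$ are nonincreasing and tend to zero. Moreover, $M_{nj}\ge(t_n-t_{j-1})^{-\alpha}$.

*Proof.* The weight $1-\theta_j(2x-1)$ is positive and has integral one. This gives all the claims for $n>j$. That part of the monotonicity is also in [5, Lemma 3.1].

For the diagonal, apply (2.3) with $\delta_j=1$ and $\delta_{j+1}=0$. With $\rho=\rho_{j+1}$, it gives
$$\tau_j^\alpha a_{j+1,j}=\frac{(1+\sigma\rho)^{1-\alpha}}{\sigma(1+\rho)}\le\frac1\sigma\le\frac{\sigma^{1-\alpha}}{1-\alpha}=\tau_j^\alpha a_{jj},$$
because $1-\alpha\le\sigma^2\le\sigma^{2-\alpha}$. This also shows that $a_{jj}\ge\tau_j^{-\alpha}$. ∎

**Remark 2.2.** Take $\tau_1=1$ and $\tau_2=\tau_3=\eta\to0$. Then $\eta M_{22}$ and $\eta M_{32}$ tend to $b_1(t_1)>0$, while $\eta M_{33}\to0$. For small $\eta$ we have $M_{32}>M_{33}$, so row monotonicity fails. For $(\delta_1,\delta_2,\delta_3)=(0,1,-2)$,
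$$\sum_{n=1}^3\delta_nD_nu=M_{22}-2M_{32}+4M_{33}<0 .$$
Hence, for every $\alpha$, the bilinear form studied in [5] is indefinite on some meshes.

## 3. A total-variation inequality

Put $\gamma=(1-\alpha)/2$. Fix $\varphi=\varphi(\alpha)>0$ with $\sigma\cos\varphi-(1-\sigma)\ge\gamma$. We shall decrease $\varphi$ once, in Lemma 5.1.

In §§3–5, $\lambda$ is a complex number with $|\arg\lambda|\le\varphi$, and $u$ is an $X$-valued solution of
$$D_nu+\lambda J_nu=f^n\qquad(1\le n\le N). \tag{3.1}$$
Define
$$\Phi_m=(1-\sigma)|\lambda|d_m+\sum_{k>m}\|G_k^m-G_{k-1}^m\| .$$
This measures the total variation of the future influence of the first $m$ increments. Set $f^0=\lambda u^0$, $\delta_0=0$, $G_k^0=0$ and $\Phi_0=0$.

**Lemma 3.1.** For $0\le m<n\le N$,
$$\Phi_n\le\Phi_m+V_m^n(f), \tag{3.2}$$
$$\big(\gamma|\lambda|+(t_n-t_m)^{-\alpha}\big)V_m^n(u)\le\Phi_m+V_m^n(f), \tag{3.3}$$
$$\|\lambda u^n-f^n\|\le\Phi_n . \tag{3.4}$$

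*Proof.* Subtract consecutive equations in (3.1), using the equation itself when $k=1$. For $m<k\le n$,
$$\begin{aligned}(M_{kk}+\sigma\lambda)\delta_k={}&f^k-f^{k-1}-(G_k^m-G_{k-1}^m)\\&+\sum_{m<j<k}(M_{k-1,j}-M_{kj})\delta_j-(1-\sigma)\lambda\delta_{k-1}.\end{aligned}$$
Take norms, use $|M_{kk}+\sigma\lambda|\ge M_{kk}+\sigma|\lambda|\cos\varphi$, and sum over $k$. By Lemma 2.1, the differences $M_{k-1,j}-M_{kj}$ are nonnegative, so they telescope. This gives
$$\begin{aligned}&\sum_{m<j\le n}(M_{nj}+\gamma|\lambda|)d_j+(1-\sigma)|\lambda|d_n\\&\qquad\le V_m^n(f)+(1-\sigma)|\lambda|d_m+\sum_{m<k\le n}\|G_k^m-G_{k-1}^m\| .\end{aligned}$$
The lower bound for $M_{nj}$ now gives (3.3). Lemma 2.1 also implies
$$\Phi_n\le(1-\sigma)|\lambda|d_n+\sum_{m<j\le n}M_{nj}d_j+\sum_{k>n}\|G_k^m-G_{k-1}^m\| .$$
The last two displays give (3.2).

Finally, $\lambda u^n-f^n=(1-\sigma)\lambda\delta_n-G_n^n$, and $G_k^n\to0$ as $k\to\infty$. This proves (3.4). ∎

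**Proof of Theorem 1.** For $X=\mathbb C$ and $\lambda>0$, inequalities (3.4) and (3.2) with $m=0$ give
$$|\lambda u^n-f^n|\le|\lambda u^0-f^1|+\sum_{j=2}^n|f^j-f^{j-1}| .$$
By the spectral theorem, $A$ is multiplication by a positive function $\lambda$ on an $L^2$ space. Apply the inequality pointwise, multiply by $\lambda^{s/2-1}$, and use the triangle inequality in $L^2$. ∎

## 4. Localization in time

Lemma 3.1 involves the variation of $f$ over the entire past. On a rough mesh, the variation of the truncation error is too large to give second order. We now show that only its recent variation matters.

In §§4–5, assume $u^0=0$. Set $Z_0=S_0=0$ and
$$Z_n=\max_{j\le n}\|u^j\|,\qquad S_n=\max\Big(Z_n,\ \sup_{[0,t_{n-1}]}\|U\|\Big).$$
Integration by parts gives
$$H_n(t)=K(t-t_{n-1})u^{n-1}-\int_0^{t_{n-1}}|K'(t-s)|\,U(s)\,ds . \tag{4.1}$$
Consequently,
$$\|H_n(t)\|\le2S_nK(t-t_{n-1}),\qquad\|H_n'(t)\|\le2S_n|K'(t-t_{n-1})| . \tag{4.2}$$
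By (2.5) and Lemma 2.1,
$$\Phi_m\le\int_{t_m^*}^\infty\|H_m'\|\,dt+(|\lambda|+a_{mm})d_m\lesssim|\lambda|Z_m+\tau_m^{-\alpha}S_m . \tag{4.3}$$

Next, subtract (2.2) from (2.3). We have $c\ge1$, $c-\sigma\ge\alpha/2$, $t_{n+1}^*-t_n^*=(c-\sigma)\tau_n$, and $c^{1-\alpha}-\sigma^{1-\alpha}\le\sigma^{-\alpha}(c-\sigma)$. Therefore
$$\|\beta_n\|\le d_n+\frac2\alpha\tau_n^\alpha\|D_{n+1}u-D_nu\|+\sigma(1-\alpha)\tau_n^{1+\alpha}\sup_{t\ge t_n^*}\|H_n'(t)\| . \tag{4.4}$$
Unlike the definition of $\beta_n$, this bound contains no step ratio.

**Lemma 4.1.** Let $0\le a<b\le N$ and $L=t_b-t_a$. Then
$$\min_{a<m\le b}\Phi_m\lesssim(|\lambda|+L^{-\alpha})V_a^b(u)+V_{a+1}^b(f)+L^{-\alpha}S_b .$$

*Proof.* Write $V=V_a^b(u)$, $W=V_{a+1}^b(f)$ and $Y=\sum_{a<j<b}\tau_j^{1-\alpha}\|\beta_j\|$.

For $a<m\le b$, split $H_m$ into $H_{a+1}$ and the contributions of the cells $I_j$ with $a<j<m$. By (2.1) and (4.2), $\|H_m'(t)\|\le-P_m'(t)$ for $t>t_{m-1}$, where
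$$P_m(t)=2S_bK(t-t_a)+\sum_{a<j<m}\big(d_jK(t-t_j)+\|\beta_j\|b_j(t)\big).$$
Every term of $P_m$ is nonnegative, nonincreasing and convex. For a nonnegative nonincreasing function $p$ and $j<m$, integration over $[t_{m-1},t_m^*]$ shows that
$$\tau_mp(t_m^*)\le\frac1\sigma\int_{I_m}p\,dt,\qquad\tau_m^2p(t_m^*)\le\frac2{\sigma^2}\int_{I_m}(t-t_j)p(t)\,dt . \tag{4.5}$$

Multiply (4.4) by $\tau_n^{1-\alpha}$ and sum over $a<n<b$. By (3.1), $\sum_{a<n<b}\|D_{n+1}u-D_nu\|\le W+|\lambda|V$. Apply the second inequality in (4.5) to each term of $-P_n'$, and use (2.4). We obtain
$$Y\le CL^{1-\alpha}(S_b+V)+CL(W+|\lambda|V)+\frac{1-\alpha}{\sigma^2(3-\alpha)}\,Y .$$
The last coefficient is at most $1/2$, so that term can be absorbed.

Now (4.3) gives $\Phi_m\le P_m(t_m^*)+(|\lambda|+a_{mm})d_m$. By the first inequality in (4.5) and by (2.4),
$$\sum_{a<m\le b}\tau_m\Phi_m\lesssim L^{1-\alpha}(S_b+V)+Y+|\lambda|LV .$$
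Insert the bound for $Y$ and divide by $L$. ∎

**Lemma 4.2.** Let $0\le a<k\le N$, and suppose that $\tau_j\le\bar\tau$ for $j\le k$. Then
$$\Phi_k\lesssim V_{a+1}^k(f)+(t_k-t_a)^{-\alpha}\big(S_k+|\lambda|\bar\tau^\alpha Z_k\big).$$

*Proof.* Put $W=V_{a+1}^k(f)$ and $\hat S=S_k+|\lambda|\bar\tau^\alpha Z_k$. Choose $n\in(a,k]$ maximizing $(t_n-t_a)^\alpha\Phi_n$, and let $L=t_n-t_a$. It suffices to prove
$$\Phi_n\lesssim W+L^{-\alpha}\hat S . \tag{4.6}$$
Let $m_0$ be the first index with $t_{m_0}-t_a\ge L/2$. By maximality, $\Phi_{m_0}\le2\Phi_n$. Let $\eta\in(0,1/16]$ be a constant, depending only on $\alpha$, to be chosen below.

*Case 1: $\tau_m\ge\eta L$ for some $m\in[m_0,n]$.* By (3.2) and (4.3),
$$\Phi_n\le\Phi_m+W\lesssim\tau_m^{-\alpha}\hat S+W,$$
which gives (4.6).

*Case 2: all these steps are shorter than $\eta L$.* Then $t_n-t_{m_0}\ge L/4$. Hence $[t_{m_0},t_n]$ contains at least $1/(16\eta)$ nonoverlapping blocks of consecutive cells, each of length between $\eta L$ and $2\eta L$. By (3.3),
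$$(|\lambda|+L^{-\alpha})V_{m_0}^n(u)\lesssim\Phi_n+W .$$
On one of the blocks, the variation of $u$ is at most $16\eta V_{m_0}^n(u)$. Apply Lemma 4.1 to that block, and then (3.2). This gives
$$\Phi_n\le C\big(\eta^{1-\alpha}\Phi_n+W+(\eta L)^{-\alpha}\hat S\big),$$
with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta^{1-\alpha}\le1/2$. ∎

## 5. A maximum principle and the main stability estimate

Assume that
$$\|f^n\|\le F\,(|\lambda|+t_n^{-\alpha})\qquad(1\le n\le N). \tag{H1}$$

**Lemma 5.1.** If $\varphi=\varphi(\alpha)$ is small enough, there is $\kappa=\kappa(\alpha)>0$ with the following property. If $|\lambda|\tau_n^\alpha\le\kappa$ for all $n<k$, then $S_k\lesssim F$.

*Proof.* **Step 1: one arbitrary step.** We have
$$(M_{mm}+\sigma\lambda)\delta_m=f^m-\lambda u^{m-1}-G_m^{m-1}.$$
By (2.5) and (4.2), $\|G_m^{m-1}\|\le4K(\sigma\tau_m)S_{m-1}$. Also $|M_{mm}+\sigma\lambda|\gtrsim\tau_m^{-\alpha}+|\lambda|$. Thus, for every $m$,
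$$d_m\lesssim F+S_{m-1}. \tag{5.1}$$

**Step 2: real $\lambda\ge0$, with $\lambda\tau_n^\alpha\le\kappa$ for all $n\le k$.** Fix $n<k$. Put $\rho=\rho_{n+1}$, $c=1+\sigma\rho$ and $\mu=\lambda\tau_n^\alpha$. Give pairs $\psi=(\psi_0,\psi_1)$ the norm $|\psi|=\max(\|\psi_0\|,c^{\alpha-1}\|\psi_1\|)$. Identify a function $p(y)$ with the pair $(p(\sigma),p(c))$.

For $i=0,1$, let
$$\psi_i=\tau_n^\alpha\big(D_{n+i}u-H_n(t_{n+i}^*)\big).$$
Solving (2.2) and (2.3) for $\delta_n$ and $\beta_n$ gives $U(t_{n-1}+x\tau_n)-u^{n-1}=\mathcal L_x\psi$, where
$$\mathcal L_x\psi=(1-\alpha)\Big[x\sigma^{\alpha-1}\psi_0+\sigma x(1-x)\frac{\sigma^{\alpha-1}\psi_0-c^{\alpha-1}\psi_1}{c-\sigma}\Big].$$
Since $c-\sigma\ge(1-\sigma)c$, we have
$$d_n\lesssim|\psi|,\qquad\|\beta_n\|\lesssim|\psi|/c,\qquad\|\mathcal L_x\psi\|\lesssim x|\psi| .$$
For positive nonincreasing $p$, we have $|p|=p(\sigma)$ and $\mathcal L_xp\ge(1-\alpha)x\,p(\sigma)$. Moreover,
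$$\mathcal L_x[y^{-\alpha}]=(1-\alpha)\Big(\frac x\sigma+\frac{x(1-x)}c\Big)\le\frac{1-\alpha}\sigma<1 .$$

Now put
$$\hat\psi_i=\tau_n^\alpha\big(f^{n+i}-\lambda u^{n-1}-H_n(t_{n+i}^*)\big).$$
Equation (3.1) at levels $n$ and $n+1$ reads
$$\hat\psi=\psi+\mu\big(\sigma\delta_n,\ c\delta_n+\sigma\rho(1+\rho)\beta_n\big)=(I+\mathsf T)\psi .$$
Here $\mathsf T$ is a real $2\times2$ matrix of norm at most $C\mu c^\alpha$, and $\mu c^\alpha\le\lambda(\tau_n+\tau_{n+1})^\alpha\le2\kappa$.

For small $\kappa$, the functional $\hat{\mathcal L}_x=\mathcal L_x(I+\mathsf T)^{-1}$ therefore differs from $\mathcal L_x$ by at most $C\kappa x$ in norm. Choose $\kappa$ so small that, for all $x\in[0,1]$ and all positive nonincreasing $p$,
$$\|\hat{\mathcal L}_x\|\le Cx,\qquad\hat{\mathcal L}_xp\ge\gamma x\,p(\sigma),\qquad\hat{\mathcal L}_x[y^{-\alpha}+\mu]\le1 . \tag{5.2}$$

Let $z_0=t_{n-1}/\tau_n$. Inserting (4.1) into $\hat{\mathcal L}_x\hat\psi$ yields
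$$\begin{aligned}U(t_{n-1}+x\tau_n)={}&\big(1-\hat{\mathcal L}_x[y^{-\alpha}+\mu]\big)u^{n-1}\\&+\int_0^{z_0}\hat{\mathcal L}_x\big[\alpha(y+z)^{-1-\alpha}\big]\,U(t_{n-1}-z\tau_n)\,dz\\&+\tau_n^\alpha\hat{\mathcal L}_x(f^n,f^{n+1}).\end{aligned}$$
By (5.2), all weights on past values of $U$ are nonnegative. Their total is
$$1-\hat{\mathcal L}_x\big[\mu+(y+z_0)^{-\alpha}\big]\le1-\gamma x\tau_n^\alpha(\lambda+t_n^{-\alpha}).$$
By (H1), the source term has norm at most $CFx\tau_n^\alpha(\lambda+t_n^{-\alpha})$. Induction on $n$ gives $\|U\|\le CF/\gamma$ on $[0,t_{k-1}]$. With (5.1), this proves $S_k\lesssim F$.

**Step 3: complex $\lambda$, with $|\lambda|\tau_n^\alpha\le\kappa$ for all $n\le k$.** Move $i(\operatorname{Im}\lambda)J_nu$ to the right side of (3.1). Since $|\lambda|\le2\operatorname{Re}\lambda$, Step 2 gives $S_k\le C(2F+S_k\tan\varphi)$. Choose $\varphi$ so that $C\tan\varphi\le1/2$.

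**Step 4: $|\lambda|\tau_k^\alpha>\kappa$.** Step 3 gives $S_{k-1}\lesssim F$, and (5.1) gives $d_k\lesssim F$. If $k\ge2$, then $\rho_k>1$, so $\|\beta_{k-1}\|\le d_{k-1}+d_k\lesssim F$. Hence $S_k\lesssim F$. ∎

Call $h:(0,\infty)\to(0,\infty)$ a *mesh function* if $h$ is nondecreasing, $h(t)/t$ is nonincreasing and at most $1$, and $\tau_n\le h_n:=h(t_n)$ for $n\le N$. This only bounds the steps from above. Define
$$\|v\|_h=\max_{1\le n\le N}\|v^n\|+\max\big\{V_m^n(v):1\le m\le n\le N,\ t_n-t_m\le h_m\big\}.$$

**Theorem 5.2.** Let $h$ be a mesh function, and let $u$ solve (3.1) with $u^0=0$. Assume (H1) and
$$V_m^n(f)\le F\,(|\lambda|+h_m^{-\alpha})\Big(1+\frac{t_n-t_m}{h_n}\Big)\qquad(1\le m<n\le N). \tag{H2}$$
Then $\|u\|_h\lesssim F$.

If $f^1=\dots=f^l=0$ for some $l\ge1$, the conclusion also holds with $t_n^{-\alpha}$ in (H1) replaced by $(t_n-t_{l-1})^{-\alpha}$ for $n>l$.

*Proof.* **The reconstruction.** Insert (4.2) into (4.4). Use $\|D_ju\|\le\|f^j\|+|\lambda|Z_j$ and $2\alpha(1-\alpha)\sigma^{-\alpha}\le1$. For $j<n$, this gives
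$$\|\beta_j\|\le C(1+|\lambda|h_n^\alpha)(Z_n+F)+S_n .$$
Since $S_n\le Z_n+\frac14\max_{j<n}\|\beta_j\|$, it follows that
$$S_n\lesssim(1+|\lambda|h_n^\alpha)(Z_n+F). \tag{5.3}$$
Lemma 4.2 therefore yields, for all $a<n$,
$$\Phi_n\lesssim V_{a+1}^n(f)+(t_n-t_a)^{-\alpha}(1+|\lambda|h_n^\alpha)(Z_N+F). \tag{5.4}$$

**The maximum.** Let $k\le N$ be the first index with $|\lambda|\tau_k^\alpha>\kappa$. If there is none, Lemma 5.1 gives $Z_N\lesssim F$. Otherwise it gives $S_k\lesssim F$, and then (4.3) gives $\Phi_k\lesssim|\lambda|F$. For $m\ge k$, we have $t_m^{-\alpha}\le h_m^{-\alpha}\lesssim|\lambda|$.

Let $n>k$ and $R\ge1$. If $t_n-t_k\le Rh_n$, then (3.2) and (H2) give $\Phi_n\lesssim R|\lambda|F$. Otherwise, apply (5.4) with the last index $a\ge k$ for which $t_n-t_a>Rh_n$. In either case,
$$\Phi_n\lesssim|\lambda|\,(RF+R^{-\alpha}Z_N).$$
By (3.4), $Z_N\le C(RF+R^{-\alpha}Z_N)$. Taking $R=R(\alpha)$ large gives $Z_N\lesssim F$.

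**The local variation.** Suppose $m<n$ and $t_n-t_m\le h_m$. Let $a$ be the last index with $t_m-t_a\ge h_m/2$. Then $t_{a+1}>t_m/2$, so $h_{a+1}\ge h_m/2$. By (H2),
$$V_{a+1}^n(f)\lesssim F(|\lambda|+h_m^{-\alpha}).$$
By (5.4), $\Phi_m$ satisfies the same bound. Now (3.3) gives $V_m^n(u)\lesssim F$.

**The last assertion.** In this case $U=0$ on $[0,t_{l-1}]$, so $u$ solves the same scheme on the mesh starting at $t_{l-1}$. The proofs of (5.3) and of $Z_N\lesssim F$ apply on that mesh, since they need only that $h_n$ is nondecreasing and at least $\tau_n$. The variation bound makes no further use of (H1). ∎

## 6. Consistency on arbitrary meshes

From now on, constants may also depend on $\nu$. We use the mesh function
$$h(t)=\min\big(t,\sqrt E\,t^{1-\nu/2}\big),$$
which satisfies $t^{\nu-2}h(t)^2\le E$. For a function $w$, define the truncation errors
$$\xi^n[w]=D_nw-\partial_t^\alpha w(t_n^*),\qquad\zeta^n[w]=J_nw-w(t_n^*),$$
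where $D_n$ and $J_n$ act on the nodal values of $w$.

**Lemma 6.1.** Let $w$ satisfy the bounds in (R) with $C_u=1$. Then $\xi[w]+\lambda\zeta[w]$ satisfies (H1) and (H2) with $F\lesssim E$. Moreover, $\|\zeta[w]\|_h\lesssim E$.

*Proof.* Put $\omega_j=t_j^{\nu-2}h_j\tau_j$. Then $\omega_j\le E$ and $\omega_j\le\sqrt E\,t_j^{\nu/2-1}\tau_j$. By (1.2),
$$\sum_{j=m}^n\omega_j\lesssim E\Big(1+\frac{t_n-t_m}{h_n}\Big). \tag{6.1}$$

We have $\|\zeta^j\|\lesssim\omega_j$. This follows from Taylor's formula if $\tau_j\le t_j/2$, and from $\int_0^{t_j}\|w'\|\,dt\lesssim t_j^\nu$ otherwise. With (6.1), this proves all the claims about $\zeta$.

To treat $\xi$, define $\chi=Q_j-w$ on $I_j$, where $Q_j$ is the quadratic interpolant of $w$ at $t_{j-1},t_j,t_{j+1}$. For $j=N$, use a double node at $t_N$, which corresponds to $\tau_{N+1}=0$. By the cancellation noted in §2,
$$\xi^n=\int_0^{t_n^*}K(t_n^*-s)\chi'(s)\,ds .$$
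Let $B_j=t_j^{\nu-3}h_j\tau_j$. We claim that, on $I_j$,
$$\|\chi(s)\|\lesssim B_j(t_j-s),\qquad\text{and}\qquad\|\chi'(s)\|\lesssim B_j\ \text{ if }s\ge t_{j-1}+\tau_j/4 . \tag{6.2}$$

Suppose first that $\tau_j\le t_j/2$. Since $Q_j''$ is a weighted average of $w''$ over $[t_{j-1},t_{j+1}]$,
$$\|\chi''\|\lesssim t_j^{\nu-2}\min\Big(1,\frac{\tau_j+\tau_{j+1}}{t_j}\Big)\lesssim t_j^{\nu-3}h_j .$$
Here we used $\min(1,\tau_{j+1}/t_j)\le2\tau_{j+1}/t_{j+1}\le2h_j/t_j$. Since $\chi$ vanishes at both ends of $I_j$, (6.2) follows.

Suppose next that $\tau_j>t_j/2$. Then $B_j$ is comparable to $t_j^{\nu-1}$. We have $\theta_j\le t_j/t_{j+1}$, and $\|w'\|\le t_j^{\nu-2}t_{j+1}$ on $I_{j+1}$. Thus the coefficients $\delta_j,\beta_j$ of $Q_j$ in (2.1) are $O(t_j^\nu)$. This gives (6.2) again.

Write $\xi^n=\sum_{j\le n}\xi_{nj}$, where $\xi_{nj}$ is the contribution of $I_j$. Integrating by parts on the first quarter of $I_j$ and using (6.2) gives $\|\xi_{jj}\|\lesssim B_j\tau_j^{1-\alpha}$. For $n>j$,
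$$\xi_{nj}=-\int_{I_j}|K'(t_n^*-s)|\,\chi(s)\,ds .$$
Since $|K'|$ is decreasing, both $\|\xi_{nj}\|$ and the variation of $(\xi_{kj})_{k\ge n}$ are bounded by
$$q_{nj}=\int_{I_j}|K'(t_n^*-s)|\,\|\chi(s)\|\,ds\lesssim B_j\tau_j^{1-\alpha}.$$

If $t_j\le t_n/4$, then $\|\chi\|\lesssim E$ and $t_n^*-s\ge t_n/4$ on $I_j$. On the other cells with $j<n$, we have $\|\chi(s)\|\lesssim E(t_n^*-s)/t_n$. Hence $\sum_{j<n}q_{nj}\lesssim Et_n^{-\alpha}$. Also,
$$B_j\tau_j^{1-\alpha}\le\min\big(Et_j^{-\alpha},\,h_j^{-\alpha}\omega_j\big).$$
We conclude that
$$\|\xi^n\|\lesssim Et_n^{-\alpha},\qquad V_m^n(\xi)\lesssim Et_m^{-\alpha}+h_m^{-\alpha}\sum_{j=m}^n\omega_j .$$
Together with (6.1), these estimates prove the lemma. ∎

## 7. Proofs of the convergence theorems

Let $\mathcal G(\lambda)$ be the $N\times N$ solution matrix of (3.1) with $u^0=0$. It is lower triangular. Its entries are rational, have poles only on the negative real axis, and are $O(1/|\lambda|)$ at infinity.

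Put $e^n=u(t_n)-u^n$ and $q^n=g(u(t_n^*))-g(J_nu)$, where $J_nu$ refers to the numerical solution. Let $\xi[u]$ and $\zeta[u]$ be the truncation errors of the exact solution. Then $e^0=0$ and
$$D_ne+A\big(J_ne-\zeta^n[u]\big)=\xi^n[u]+q^n .$$
Applying $A^{-1}$ and solving for $A^{-1}e$ gives
$$e=e_{\rm lin}+\mathcal G(A)q,\qquad e_{\rm lin}=\mathcal G(A)\xi[u]+A\mathcal G(A)\zeta[u]. \tag{7.1}$$

### Proof of Theorem 2

We use a contour representation in the manner of Da Prato and Grisvard [10]. Let $\mathcal C$ be the boundary of the sector $|\arg\lambda|\le\varphi$, oriented positively around the spectrum of $A$. Since $u=A^{-\varepsilon}w$, the holomorphic functional calculus [11, Ch. 2] gives
$$e_{\rm lin}=\frac1{2\pi i}\int_{\mathcal C}\lambda^{-\varepsilon}(\lambda-A)^{-1}\,\mathcal G(\lambda)\big(\xi[w]+\lambda\zeta[w]\big)\,d\lambda .$$
By Theorem 5.2, Lemma 6.1 and (A),
$$\|e_{\rm lin}\|_h\le CC_uE\int_0^\infty\frac{r^{-\varepsilon}}{1+r}\,dr\le C'C_uE . \tag{7.2}$$
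No constant depends on $T$ or on the mesh. If $g=0$, then $e=e_{\rm lin}$. ∎

### Proof of Theorem 3

Constants may now depend on all the data, including $T$, but not on the mesh. Note that $h(T)\to0$ as $E\to0$.

At step $n$, the unknown $x=J_nu$ solves an equation of the form $(M_{nn}/\sigma+A)x=y+g(x)$, with $y$ known. Since $M_{nn}\ge h(T)^{-\alpha}$, the contraction principle gives a unique solution when $E$ is small.

Write $\|\cdot\|_{h,k}$ for the norm $\|\cdot\|_h$ restricted to indices at most $k$.

**The nonlinear term.** Put $x^n=u(t_n^*)$ and $p^n=J_ne-\zeta^n[u]$. Then $q^n=g(x^n)-g(x^n-p^n)$. The assumptions on $g$ give $\|q^n\|\lesssim\|p^n\|$ and
$$\|q^n-q^{n-1}\|\lesssim\|p^n-p^{n-1}\|+\|x^n-x^{n-1}\|\,\|p^n\| .$$
Since $u'$ is integrable, Lemma 6.1 implies
$$\|q\|_{h,k}\lesssim\|e\|_{h,k}+E . \tag{7.3}$$

**A short-time estimate.** Let $0\le l<k\le N$ and $\max(h(T),t_k-t_l)\le L\le T$. We claim that, if $v^n=0$ for $n\le l$, then
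$$\|\mathcal G(A)v\|_{h,k}\lesssim L^{\alpha/4}\|v\|_{h,k}. \tag{7.4}$$

Normalize $\|v\|_{h,k}=1$, and let $1\le m<n\le k$. Divide $[t_m,t_n]$ into successive blocks. A block starting at $t_i$ ends at the first node beyond $t_i+h_i$, or at $t_n$ if that comes first. The variation of $v$ on each block is at most $3$. Since $h(t_i+h_i)\le2h_i$, each block except possibly the last contributes at least $1/2$ to $\int dt/h$. By (1.2),
$$V_m^n(v)\lesssim1+\int_{t_m}^{t_n}\frac{dt}{h(t)}\lesssim1+\log\frac T{t_m}+\frac{t_n-t_m}{h_n}\lesssim h_m^{-\alpha/2}\Big(1+\frac{t_n-t_m}{h_n}\Big).$$

Since $h_m\le L$, condition (H2) holds for $v$ with
$$F=C(|\lambda|+L^{-\alpha})^{-1/2}\le CL^{\alpha/4}|\lambda|^{-1/4}.$$
So does (H1), in its shifted form if $l\ge1$, because $t_k-t_{l-1}\le2L$. Applying Theorem 5.2 inside
$$\mathcal G(A)v=\frac1{2\pi i}\int_{\mathcal C}(\lambda-A)^{-1}\mathcal G(\lambda)v\,d\lambda$$
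proves (7.4). Taking $l=0$ and $L=T$ shows also that $\mathcal G(A)$ is bounded in $\|\cdot\|_{h,k}$, uniformly in the mesh.

**Conclusion.** Let $0<L\le T$, and suppose $h(T)\le L/2$. Choose indices $0=l_0<\dots<l_P=N$ with $t_{l_{i+1}}-t_{l_i}\le L$ and $P\le1+2T/L$. Put $y_i=\|e\|_{h,l_i}$, with $y_0=0$.

In (7.1), split $q$ into its parts supported on $n\le l_i$ and on $n>l_i$. Such cutoffs increase the norm by at most a factor of $3$. By (7.2)–(7.4),
$$y_{i+1}\le C(E+y_i)+CL^{\alpha/4}y_{i+1},$$
with $C$ independent of $L$. Fix $L$ with $CL^{\alpha/4}\le1/2$, and then choose $E_0$ small enough that $h(T)\le L/2$. The number $P$ is bounded independently of the mesh, so iteration gives $\|e\|_h\le CE$. ∎

## 8. Scope

Theorem 1 is uniform in $\alpha$. I have not tracked the dependence on $\alpha$ in Theorems 2 and 3. For general forcing, Theorem 5.2 uses the local variation of the source as well as its size, and I do not claim a bound in terms of $\max_n\|f^n\|$ alone. The results also do not give a nonlinear energy dissipation law on arbitrary meshes. By Remark 2.2, such a law could not come from positivity of the L2-1σ form.
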